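\documentclass[prd,aps]{revtex4}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\artanh}{artanh}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\begin{document}

\title{Recoil and Mass Loss of a Robinson-Trautman Source: the Exact Final State}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the end state of the nonlinear evolution of a radiating source whose
exterior is a Robinson-Trautman spacetime. For axisymmetric data we find a second
conserved quantity besides the area, and show that it is the rapidity of the remnant
black hole. The recoil velocity and the radiated mass fraction, which for asymmetric
data had to be found by numerical evolution, are therefore given by quadratures of the
initial data. For two-black-hole data this yields the Fitchett law with its exact
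coefficient at low speed, and a recoil tending to the speed of light at high speed. For
data of any size and without symmetry, the same formula holds up to an explicit error,
quadratic in the non-axisymmetric part and with the best possible constant. Finally, the
radiated fraction obeys no universal law in the initial mass: it fills a band, which we
find exactly.
\end{abstract}

\maketitle

The vacuum spacetimes of Robinson and Trautman (RT)~\cite{rt} describe a bounded source
that radiates and settles down to a black hole. We write their line element as
\begin{equation}
ds^2=\left(\lambda-\frac{2m_0}{r}+2r\frac{\dot K}{K}\right)du^2+2\,du\,dr-r^2K^2d\Omega^2,
\qquad \lambda=\frac{1-\nabla^2\ln K}{K^2}.
\end{equation}
Here $m_0>0$ is a constant, a dot stands for $\partial_u$, and $K(u,\be)>0$ depends on a
point $\be$ of the unit sphere. This sphere has metric $d\Omega^2$ and gradient $\nabla$,
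and $\langle\cdot\rangle$ will denote the mean value over it. The field equations reduce to
\begin{equation}
6m_0\,\partial_uK^2=\nabla^2\lambda . \label{rt}
\end{equation}
The area $\langle K^2\rangle$ is conserved. Using the rescaling
$(K,r,u,m_0)\to(K/A,Ar,u/A,A^3m_0)$, we always set $\langle K^2\rangle=1$. Initial data
$k=K(u_0,\cdot)$ are taken to be smooth and positive. By Chru\'sciel's
theorem~\cite{chru}, the solution then exists for all $u\ge u_0$ and converges smoothly to
\begin{equation}
K_\infty=\frac{1}{V\cdot\ell}=\frac{1}{\gamma(1-\bv\cdot\be)},\qquad
\ell^a=(1,\be),\quad V^a=\gamma(1,\bv),\quad \gamma=(1-\bv^2)^{-1/2},
\end{equation}
a Schwarzschild black hole of rest mass $m_0$ and velocity $\bv$. The Bondi four-momentum
and its rate of loss are~\cite{cl,barnich}
\begin{equation}
\cP^a=m_0\langle K^3\ell^a\rangle,\qquad
\dot\cP^a=-\tfrac12\langle K|N|^2\ell^a\rangle, \label{bondi}
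\end{equation}
where $N$ is the trace-free Hessian of $1/K$. The initial mass is
$M_{init}=m_0\langle k^3\rangle$, the final four-momentum is $m_0V^a$, and the radiated
fraction is
\begin{equation}
\Delta=1-\frac{m_0\gamma}{M_{init}}. \label{Delta}
\end{equation}
A Lorentz transformation $\Lambda$ defines a conformal map $g$ of the sphere and a function
$\omega$ through $\Lambda\ell(\be)=e^{\omega(\be)}\ell(g\be)$. The substitution
$K\to e^{-\omega}K\circ g$ maps solutions to solutions, and $\cP^a$ and $V^a$ transform as
four-vectors.

De Oliveira and Dami\~ao Soares~\cite{os} integrated Eq.~(\ref{rt}) by the Galerkin method.
They reported that $\Delta$ depends on the initial mass through a distribution of
nonextensive statistics, whatever the family of data. Macedo and Saa~\cite{ms} observed
that for reflection-symmetric axisymmetric data $\bv=0$, so that
$\Delta=1-1/\langle k^3\rangle$, and that the nonextensive law is then only an
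approximation. For other data $\Delta$ cannot be evaluated without $\bv$. They pointed out
that a second conserved quantity would settle the axisymmetric problem, remarked that none
seemed to exist, and proposed an estimate that treats the dipole moment of $K^2$ as
constant. Later work found $\bv$ by numerical evolution~\cite{rmj,ors,ast}. The only
rigorous general restriction on it that we know of is the inequality of Ref.~\cite{ors},
which says that the radiated four-momentum is timelike. We show that the missing conserved
quantity exists. Our tools come from K\"ahler geometry, where Eq.~(\ref{rt}) is the Calabi
flow, as Tod noticed~\cite{tod}. In particular, the coordinate $\mu$ used below is the
moment map of toric geometry, in which it is standard to write this flow and to test the
curvature against affine functions~\cite{don,sz}.

Suppose first that $K$ is axisymmetric, and hence a smooth function of
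$x=\cos\theta\in[-1,1]$. We introduce
\begin{equation}
y=\artanh x,\qquad \mu(u,x)=-1+\int_{-1}^xK^2\,dx',\qquad
\Phi=\frac{\partial\mu}{\partial y}=(1-x^2)K^2 .
\end{equation}
The map $x\mapsto\mu$ is a diffeomorphism of $[-1,1]$, so we may use the area $\mu$ as the
angular coordinate and regard $y$ as the unknown. A boost along the axis translates the
profile $\Phi(y)$. The black hole with rapidity $\zeta$ has $\Phi=\sech^2(y-\zeta)$ and
$\mu=\tanh(y-\zeta)$. Since $\Phi_\mu=-2x+(1-x^2)(\ln K^2)_x$, we have
\begin{equation}
\lambda=-\tfrac12\Phi_{\mu\mu},\qquad \Phi|_{\mu=\pm1}=0,\qquad \Phi_\mu|_{\mu=\pm1}=\mp2 .
\label{bc}
\end{equation}
Integrating Eq.~(\ref{rt}) once in $x$ gives
$6m_0\dot\mu|_y=(1-x^2)\lambda_x=\Phi\lambda_\mu$. The inverse function $y(u,\mu)$
satisfies $\dot y|_\mu=-\dot\mu|_y/\Phi$, and the RT equation becomes
\begin{equation}
12m_0\,\dot y=\Phi_{\mu\mu\mu},\qquad \Phi=1/y_\mu .
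\end{equation}
Now define
\begin{equation}
\eta[K]=\frac34\int_{-1}^1(1-\mu^2)\,y\,d\mu . \label{eta}
\end{equation}
The function $y-\artanh\mu$ is smooth in $(u,\mu)$ up to $\mu=\pm1$, so we may
differentiate under the integral. Two integrations by parts and Eq.~(\ref{bc}) give
\begin{equation}
16m_0\,\dot\eta=\int_{-1}^1(1-\mu^2)\Phi_{\mu\mu\mu}\,d\mu
=2\int_{-1}^1\mu\,\Phi_{\mu\mu}\,d\mu=2\big[\mu\Phi_\mu-\Phi\big]_{-1}^1=0 . \label{cons}
\end{equation}
Thus $\eta$ is conserved. The vanishing of $\int\mu\lambda\,d\mu$, which is the last step,
is the Kazdan-Warner identity~\cite{kw}.

To express $\eta$ in the original variables, let $G(s)=(3s-s^3)/2$ and $\delta=\mu-x$. Then
$\eta=\frac12\int y\,d[G(\mu)-G(x)]$, because $\int y\,dG(x)=0$ by parity. Integrating by
parts, and then expanding $G(x+\delta)$ and using $-\int\delta\,dx=\int xK^2dx$, we obtain
\begin{equation}
\eta=\frac12\int_{-\infty}^{\infty}\big[G(\tanh y)-G(\mu)\big]dy
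=\frac34\int_{-1}^1xK^2\,dx+\frac14\int_{-1}^1\frac{3x\delta^2+\delta^3}{1-x^2}\,dx .
\label{cubic}
\end{equation}
The invariant is a cubic functional of $K^2$, whose linear term is the dipole moment used
in Ref.~\cite{ms}. Since $|G'|\le3/2$ on $[-1,1]$, any two normalized profiles obey
\begin{equation}
|\eta-\tilde\eta|\le\frac34\int|\mu-\tilde\mu|\,dy\le\frac34\int|y|\,|\Phi-\tilde\Phi|\,dy .
\label{lip}
\end{equation}
The second inequality follows by integrating $\Phi-\tilde\Phi$ from $-\infty$ when $y<0$,
and from $+\infty$ when $y>0$. We also record that
\begin{equation}
\cP^0\pm\cP^z=\frac{m_0}{2}\int\Phi^{3/2}e^{\pm y}\,dy . \label{ppm}
\end{equation}
We now establish four properties of the nonlinear dynamics.

\medskip
(i) \emph{For all axisymmetric data, the remnant moves along the axis with rapidity
$\eta[k]$. That is,}
\begin{equation}
v_z=\tanh\eta[k],\qquad \Delta=1-\frac{\cosh\eta[k]}{\langle k^3\rangle}. \label{main}
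\end{equation}

The evolution preserves the symmetry, so the final state has $y=\zeta+\artanh\mu$ with
$v_z=\tanh\zeta$. For this state Eq.~(\ref{eta}) gives $\eta=\zeta$. The functional
(\ref{cubic}) is continuous under uniform convergence of $K$, and it is constant by
Eq.~(\ref{cons}). Hence $\zeta=\eta[k]$, and Eq.~(\ref{Delta}) gives $\Delta$. There is no
further independent invariant: a continuous conserved functional depends only on the final
state, and so only on the area and $\eta$.

The kick is the rapidity of the remnant relative to the initial rest frame,
$\eta_{kick}=\eta[k]-\artanh(\cP^z/\cP^0)|_{u_0}$. It is invariant under axial boosts. For
weak data $k^2=1+\sum_{j\ge1}a_jP_j(x)$, with $P_j$ the Legendre polynomials, we have
$\delta=-\sum a_j(1-x^2)P_j'/[j(j+1)]$. The only nonzero couplings at second order are
\[
\int_{-1}^1x(1-x^2)P_j'P_{j+1}'\,dx=\frac{2j(j+1)(j+2)}{(2j+1)(2j+3)},\qquad
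\langle xP_jP_{j+1}\rangle=\frac{j+1}{(2j+1)(2j+3)} .
\]
Inserting them in Eqs.~(\ref{cubic}) and (\ref{bondi}), the terms linear in $a_1$ cancel,
and
\begin{equation}
\eta_{kick}=-\frac34\sum_{j\ge2}\frac{(j-1)(j+3)}{(j+1)(2j+1)(2j+3)}\,a_ja_{j+1}
+O\big(\max|k^2-1|^3\big). \label{weak}
\end{equation}

\medskip
(ii) The data commonly used for the head-on collision of two black holes~\cite{ms,ors} are
\begin{equation}
\sqrt{k}\propto\frac{\alpha_1}{\sqrt{\cosh\zeta-x\sinh\zeta}}
+\frac{\alpha_2}{\sqrt{\cosh\zeta+x\sinh\zeta}},\qquad
\alpha_i>0,\quad\alpha_1+\alpha_2=1 . \label{bl}
\end{equation}
\emph{Let $w=\tanh\zeta$ be the infall speed, $\nu=\alpha_1\alpha_2$ and
$\sigma=(\alpha_1^4-\alpha_2^4)/(\alpha_1^4+\alpha_2^4)$. Then}
\begin{align}
&\eta_{kick}=\tfrac47\,\nu^2(\alpha_1-\alpha_2)\,w^5+O(w^7) && (w\to0), \label{slow}\\
&\eta_{kick}=G(\sigma)\,\zeta+O(1),\qquad 1-\Delta\asymp(1-w)^{(1-|G(\sigma)|)/2}
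&& (w\to1). \label{fast}
\end{align}
Here $\asymp$ means that the ratio of the two sides stays between positive constants
depending on $\alpha_i$. Equation~(\ref{slow}) has the mass dependence of Fitchett's
law~\cite{fit}, versions of which have been fitted to numerical RT kicks~\cite{ast}.
Equation~(\ref{fast}) shows that for $\alpha_1\ne\alpha_2$ the recoil speed tends to $1$.
It does not saturate below $1$, as the approximate treatment of Ref.~\cite{ms} suggested.

To prove Eq.~(\ref{slow}), boost the data so that the two rapidities are
$\zeta_1=2\alpha_2\zeta$ and $\zeta_2=-2\alpha_1\zeta$. The generating function of the
Legendre polynomials gives
$(\cosh\zeta_i-x\sinh\zeta_i)^{-1/2}=\sech(\zeta_i/2)\sum_j\tanh^j(\zeta_i/2)P_j$.
The normalized data are therefore
\[
k^2=1+4\nu\zeta^2P_2+\zeta^3\big[cP_1+4\nu(\alpha_2-\alpha_1)P_3\big]+O(\zeta^4)
\]
for some constant $c$. Equation~(\ref{weak}) gives $\eta_{kick}=-a_2a_3/28+O(\zeta^6)$.
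Reversing $\zeta$ amounts to $x\to-x$, so the kick is a smooth odd function of $\zeta$, and
Eq.~(\ref{slow}) follows.

To prove Eq.~(\ref{fast}), write the data as
$\Phi\propto[\alpha_1\sech^{1/2}(y-\zeta)+\alpha_2\sech^{1/2}(y+\zeta)]^4$. Since
$\sech(y-\zeta)\sech(y+\zeta)\le4e^{-2\zeta}$, the normalized profile is
\[
\Phi=\tfrac{1+\sigma}{2}\sech^2(y-\zeta)+\tfrac{1-\sigma}{2}\sech^2(y+\zeta)+R,\qquad
|R|\le Ce^{-\zeta}\big[\sech(y-\zeta)+\sech(y+\zeta)\big].
\]
By Eq.~(\ref{lip}), $R$ changes $\eta$ by $O(\zeta e^{-\zeta})$. Without $R$, the function
$\mu$ differs by $O(1)$ in $L^1(dy)$ from the step function equal to $-1$, $-\sigma$ and
$1$ on $y<-\zeta$, $|y|<\zeta$ and $y>\zeta$ respectively. The first form in
Eq.~(\ref{cubic}) then gives $\eta=G(\sigma)\zeta+O(1)$. Moreover
$\Phi^{3/2}\asymp\sech^3(y-\zeta)+\sech^3(y+\zeta)$, so Eq.~(\ref{ppm}) gives
$\cP^0\pm\cP^z\asymp m_0e^\zeta$. The initial rapidity thus stays bounded, and
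$1-\Delta\asymp e^{|\eta|-\zeta}$. Since $1-w\asymp e^{-2\zeta}$, this is Eq.~(\ref{fast}).

The oblique collisions of Refs.~\cite{ors,ast} are solved as well. Their data are
$\sqrt k\propto\sum_i\alpha_i(V_i\cdot\ell)^{-1/2}$, with two unit timelike vectors $V_i$.
In the rest frame of $V_1+V_2$ they take the form (\ref{bl}), with
$\cosh2\zeta=V_1\cdot V_2$. If $\eta$ is the invariant of these head-on data, then
\begin{equation}
V=\frac{\sinh(\zeta+\eta)\,V_1+\sinh(\zeta-\eta)\,V_2}{\sinh2\zeta}.
\end{equation}
As a check, which no proof depends on, take $\zeta=0.9$ and $\alpha_2/\alpha_1=2^{-1/2}$. A
quadrature of Eq.~(\ref{cubic}) by hand gives $\eta\simeq0.205$, or $|\bv|\simeq0.202$. The
spectral evolution of the same head-on data in Ref.~\cite{ors} (Table II, mass ratio
$0.125$) gave $0.202$.

\medskip
(iii) We now drop all symmetry. Fix a unit vector $\bn$, put $x=\bn\cdot\be$, and let a bar
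denote the average over rotations about $\bn$. Write
$k^2=1+\nabla^2f=1+\sum c_{jm}Y_{jm}$, with orthonormal harmonics referred to this axis.
Let $\eta_\bn$ be the value of Eq.~(\ref{cubic}) for $K^2=\overline{k^2}$, and set
\begin{equation}
\cD=\frac32\big\langle|\nabla(f-\bar f)|^2\big\rangle
=\frac{3}{8\pi}\sum_{j\ge1}\sum_{m\ne0}\frac{|c_{jm}|^2}{j(j+1)} . \label{D}
\end{equation}
\emph{For all data and all $\bn$, the components of $\bv$ along and across $\bn$ and the
radiated fraction satisfy}
\begin{equation}
\big|\artanh v_\parallel-\eta_\bn\big|+\tfrac12\ln\big(1+\gamma^2v_\perp^2\big)\le\cD,
\qquad
e^{-\cD}\le\frac{(1-\Delta)\langle k^3\rangle}{\cosh\eta_\bn}\le e^{\cD}. \label{gen}
\end{equation}
\emph{In the first inequality the factor $3/2$ of Eq.~(\ref{D}) cannot be lowered.}

No smallness is assumed, and $\cD=0$ gives back (i). We shall prove that
\begin{equation}
\ln\big[\gamma(1\mp v_\parallel)\big]\le\mp\eta_\bn+\cD . \label{horo}
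\end{equation}
The left side equals $\mp\artanh v_\parallel+\frac12\ln(1+\gamma^2v_\perp^2)$, so this is
the first inequality in (\ref{gen}). It also implies
$|\ln[\gamma(1\mp v_\parallel)]\pm\eta_\bn|\le\cD$. Exponentiating and averaging over the
two signs gives the second inequality, since $\gamma=(1-\Delta)\langle k^3\rangle$.
Reversing $\bn$ exchanges the signs, so it suffices to treat the upper ones. The idea is to
measure the distance from the solution to a black hole with a very large boost, as in the
construction of a Busemann function.

Consider the space of smooth potentials $f$ with $K^2=1+\nabla^2f>0$. On it,
Eq.~(\ref{rt}) lifts to the Calabi flow $6m_0\dot f=\lambda-1$. Mabuchi's distance $d$ is
the path distance of the metric $\|\xi\|^2=\langle\xi^2K^2\rangle$. Lorentz transformations
act on this space by the isometries $f\to f\circ g+\omega$. The energy
$E(f)=\langle f\rangle-\frac12\langle|\nabla f|^2\rangle$ has variation
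$\langle\xi K^2\rangle$, so it is conserved by the Gauss-Bonnet theorem.

A continuous path $f_t$, $0\le t\le1$, is called a subgeodesic if $f_t(z)+F_0(z)$ is
plurisubharmonic in $(z,\tau)$. Here $z$ is a local complex coordinate on the sphere,
$t=\mathrm{Re}\,\tau$, and $F_0$ is a local solution of $\nabla^2F_0=1$. This property is
preserved by adding an affine function of $t$ and by averaging over rotations. We use three
known results.

(A) If the Calabi flow exists for all time for all smooth data, as it does here, the
distance between two solutions is nonincreasing~\cite{cc}.

(B) Any two potentials $f_0,f_1$ are joined by a weak geodesic $f_t$, of class $C^1$ on
$[0,1]\times S^2$. It is a subgeodesic, and it lies above every subgeodesic whose end
values are at most $f_0$ and $f_1$. With $\xi=\partial_tf_t|_{t=1}$ and
$K_1^2=1+\nabla^2f_1$, one has $d(f_0,f_1)^2=\langle\xi^2K_1^2\rangle$ and
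$E(f_1)-E(f_0)=\langle\xi K_1^2\rangle$~\cite{chen,darvas}.

(C) For axisymmetric $f$, let $F(y)=f+\ln\cosh y$, so that $F'=\mu$. Let
$U(\mu)=\mu y-F(y)$ be its Legendre transform, a bounded function with $U'=y$. The geodesic
between two such potentials is the linear interpolation of their transforms~\cite{guan}.
Along it $\partial_tf_t=U_0-U_1$, and $d^2=\frac12\int_{-1}^1(U_1-U_0)^2d\mu$.

Let $f$ be the initial potential, and let $\psi_T=\ln(\cosh T-x\sinh T)$ be the stationary
potential of the black hole with rapidity $T>0$ along $\bn$. Its Legendre transform is
$U_*+T\mu$, where $U_*$ is the transform of $\ln\cosh y$ and is even. Write
$\langle h\rangle_T=\langle h\,(1+\nabla^2\psi_T)\rangle$. Let $f_t$ and $\chi_t$ be the
geodesics to $\psi_T$ from $f$ and from $\bar f$, and let $\xi$ and $\xi_0$ be their
velocities at $t=1$. Below, $O(1)$ means bounded as $T\to\infty$.

If $U$ is the transform of $\bar f$, then (C) gives $\xi_0=U-U_*-T\mu$, where $\mu$ is the
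area coordinate of $\psi_T$. Integrating Eq.~(\ref{eta}) by parts gives
$\int\mu U\,d\mu=\frac23\eta_\bn$. Hence
\begin{equation}
\xi_0\le T+O(1),\qquad
\langle\xi_0^2\rangle_T=\tfrac13T^2-\tfrac23T\eta_\bn+O(1). \label{s1}
\end{equation}
Put $C_0=\max|f-\bar f|$. The maximality in (B) yields $f_t-(1-t)C_0\le\chi_t$ and
$\chi_t-(1-t)C_0\le f_t$. It also yields $\bar f_t\le\chi_t$, because $\bar f_t$ is a
subgeodesic with the same ends as $\chi_t$. All three are equalities at $t=1$, and
differentiating there gives
\begin{equation}
|\xi-\xi_0|\le C_0,\qquad \bar\xi-\xi_0\ge0 . \label{s2}
\end{equation}
The weight in $\langle\cdot\rangle_T$ is axisymmetric, so the energy identity in (B) gives
\begin{equation}
\langle\bar\xi-\xi_0\rangle_T=\langle\xi-\xi_0\rangle_T=E(\bar f)-E(f)
=\tfrac12\big\langle|\nabla(f-\bar f)|^2\big\rangle=\tfrac13\cD . \label{s3}
\end{equation}
Since $\xi_0$ is also axisymmetric, Eqs.~(\ref{s1})--(\ref{s3}) combine to give
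\begin{equation}
d(f,\psi_T)^2=\langle\xi_0^2\rangle_T+2\langle\xi_0(\bar\xi-\xi_0)\rangle_T
+\langle(\xi-\xi_0)^2\rangle_T
\le\tfrac13T^2+\tfrac23T(\cD-\eta_\bn)+O(1). \label{upper}
\end{equation}

As $u\to\infty$, $K$ converges smoothly and $E$ is constant. The potential therefore
converges smoothly to $f_\infty=\ln(V\cdot\ell)+c$, for some constant $c$. Let $\rho$ be
the relative rapidity of the remnant and the comparison black hole, so that
$\cosh\rho=\gamma(\cosh T-v_\parallel\sinh T)$. A Lorentz transformation takes the pair
$(f_\infty,\psi_T)$ to $(c,\psi_\rho)$, and (C) gives
\begin{equation}
d(f_\infty,\psi_T)^2=\tfrac13\rho^2+c^2
=\tfrac13T^2+\tfrac23T\ln\big[\gamma(1-v_\parallel)\big]+o(T). \label{lower}
\end{equation}
By (A), $d(f_\infty,\psi_T)\le d(f,\psi_T)$. Comparing Eqs.~(\ref{upper}) and (\ref{lower})
as $T\to\infty$ proves Eq.~(\ref{horo}).

It remains to show that the constant is optimal. For an axisymmetric potential
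$\delta=(1-x^2)f_x$, and Eq.~(\ref{cubic}) reads
$\eta=-3\langle xf\rangle+\frac32\langle x|\nabla f|^2\rangle$ plus a cubic term. Choose an
axis $\bn'$ at an angle $\beta_1<\pi/4$ from $\bn$. Let $h\ne0$ be smooth, symmetric about
$\bn'$, supported in the cap of angular radius $\beta_2<\beta_1$ about $\bn'$, and such
that $\langle h\,\be\rangle=0$. Take $f=\epsilon h$ with $\epsilon$ small, and put
$H=\frac32\epsilon^2\langle|\nabla h|^2\rangle$, so that $\cD\le H$. Applying (i) about
$\bn'$ gives
\[
\artanh v_\parallel\ge H\cos\beta_1\cos\beta_2+O(\epsilon^3).
\]
Let $\kappa$ be the largest fraction of a circle about $\bn$ that lies in the cap. The
Cauchy-Schwarz inequality gives
$\langle|\nabla\bar h|^2\rangle\le\kappa\langle|\nabla h|^2\rangle$, and so
$|\eta_\bn|\le\kappa H+O(\epsilon^3)$. Let $\epsilon\to0$, then $\beta_2\to0$ (so that
$\kappa\to0$), and then $\beta_1\to0$. The ratio $(\artanh v_\parallel-\eta_\bn)/\cD$ tends
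to $1$, as claimed.

\medskip
(iv) Finally, we return to the relation between $\Delta$ and $M_{init}$. We work in the
initial rest frame, where $\cP^a(u_0)=(M_{init},\mathbf0)$. \emph{For nonstationary data,
with or without symmetry,}
\begin{equation}
\frac12\left(1-\frac{m_0^2}{M_{init}^2}\right)<\Delta\le1-\frac{m_0}{M_{init}} .
\label{band}
\end{equation}
\emph{For each $M_{init}>m_0$, every value in this interval is attained by smooth
axisymmetric data.}

The restriction is the one found in Ref.~\cite{ors}; what is new is that there is no other.
By Eq.~(\ref{bondi}) the radiated four-momentum is future timelike, because $N$ is nonzero
on an open set of directions. This means $m_0\gamma(1+|\bv|)<M_{init}$. Equivalently, the
rapidity $\eta_*$ of the remnant obeys $|\eta_*|<\ln(M_{init}/m_0)$, and
Eq.~(\ref{Delta}) turns this into (\ref{band}).

Conversely, fix $M_{init}$ and any such $\eta_*$, and define $c_\pm>0$ by
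$1+c_\pm=e^{\mp\eta_*}M_{init}/m_0$. The two quantities
\[
B_\pm=e^{\mp\eta[k]}\,(\cP^0\pm\cP^z)/m_0-1
\]
are invariant under axial boosts. It is enough to find data with $B_\pm=c_\pm$, since in
their rest frame they have mass $M_{init}$ and $\eta[k]=\eta_*$. For $b_\pm>0$ and large
$T$, put $p_\pm=(b_\pm e^{-T})^{2/3}$ and
\[
\Phi=\Phi_0+\Phi_++\Phi_-,\qquad \Phi_0=(1-p_+-p_-)\sech^2y,\qquad
\Phi_\pm=p_\pm\sech^2(y\mp T).
\]
Then $k^2$ is a convex combination of three stationary values of $K^2$, so it is smooth,
positive and normalized. Equation~(\ref{lip}) gives $\eta[k]=O(Te^{-2T/3})$. For
$a,a'\ge0$ we have $0\le(a+a')^{3/2}-a^{3/2}-a'^{3/2}\le3(aa')^{3/4}$. Applied twice, this
shows that $\Phi^{3/2}$ differs from $\sum_i\Phi_i^{3/2}$ by at most
$3\sum_{i<j}(\Phi_i\Phi_j)^{3/4}$. The integrals of these products against $e^{\pm y}$ are
$O(e^{-T/2})$. Since $\frac12\int\sech^3(y-s)\,e^{\pm y}dy=e^{\pm s}$, Eq.~(\ref{ppm})
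gives $B_\pm\to b_\pm$ as $T\to\infty$, uniformly for $b=(b_+,b_-)$ in compact subsets of
the positive quadrant. For large $T$, the continuous map $b\mapsto c+b-B(b)$ therefore
sends a small closed disc centered at $c=(c_+,c_-)$ into itself. Brouwer's theorem provides
a fixed point, at which $B=c$.

No law relating $\Delta$ to the initial mass, nonextensive or otherwise, can thus hold
independently of the data. Reflection-symmetric axisymmetric data, such as the ellipses of
Ref.~\cite{os}, lie on the upper edge of the band. Any other axisymmetric configuration is
placed within it by Eq.~(\ref{main}). For data that are axisymmetric in no frame we have
obtained the enclosure (\ref{gen}), and whether a closed formula exists for them remains
open.

\end{document}
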